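\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ah}{{\mathfrak a}}
\newcommand{\be}{{\mathfrak b}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\ap}{\alpha}
\newcommand{\reg}{{\sf reg}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
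\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Borel-stable subalgebras and a question of Duflo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a semisimple Lie algebra and $\h$ a subalgebra containing no nonzero ideal of $\g$.
Answering a question of Duflo, Panyushev proved that every regular orbit in $\g^*$ has dense image
in $\h^*$. We give a short proof, which consists in degenerating $\h$ to a Borel-stable subalgebra
and computing one commutator. We also obtain Panyushev's bound for the index of a subalgebra by
linear algebra, and his stability theorem for the nilpotent cone by a dimension count.
\end{abstract}
\maketitle

\section{Introduction}

Let $\q$ be the Lie algebra of a connected algebraic group $Q$. Each $\xi\in\q^*$ defines a
skew-symmetric form $\cb_\xi(u,v)=\xi([u,v])$ on $\q$, whose kernel $\q^\xi$ is the coadjoint
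stabiliser of $\xi$. The least value of $\dim\q^\xi$ is the {\it index\/} $\ind\q$, and it is attained
on a dense open subset $\q^*_\reg$, the set of {\it regular\/} elements. Given a subalgebra $\h\subset\q$, one
may ask what the restriction map $p:\q^*\to\h^*$ does to a coadjoint orbit, and what this says about
$\ind\h$.

For a simple Lie algebra $\g$, M.\,Duflo asked whether the image of each regular orbit meets
$\h^*_\reg$. In~\cite{P}, D.\,Panyushev gave the answer in a stronger form. Following him, call a
subalgebra $\h$ of a semisimple algebra $\g$ {\it essentially proper\/} if no nonzero ideal of $\g$
lies in $\h$. His theorem~\cite[Theorem\,3.4]{P} says that
\begin{center}
{\it if $\h$ is essentially proper and $x\in\g\simeq\g^*$ is regular, then $p(G{\cdot}x)$ is dense
in $\h^*$.}
\end{center}
The purpose of this note is to give a simpler proof.

The problem is to find $y\in G{\cdot}x$ with $\g^y\cap\h=\{0\}$. In~\cite{P}, this is first done for
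nilpotent $x$, by passing to maximal subalgebras, which are parabolic or semisimple. The parabolic
case rests on results of~\cite{P97,P99} about invariants on cones of highest weight vectors. The
semisimple case needs a separate theorem on actions on the nilpotent cone, proved with Vinberg's
theory of stability~\cite{V} and Broer's multiplicity formula~\cite{Br}. Other regular elements are
then reached through a family of fibres of the adjoint quotient.

Our proof, given in Section~\ref{sect:duflo}, uses none of these results and treats all regular $x$
together. For simple $\g$, Borel's fixed point theorem moves any proper subalgebra, in the limit,
into a proper parabolic subalgebra. For the latter, an explicit $y$ works, because the Dynkin diagram
is connected. Induction on the number of simple ideals finishes the argument. Besides Borel's theorem and
the basic structure theory, we need only two classical facts of Kostant, stated as (K1) and (K2) below.

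Section~\ref{sect:index} contains the necessary linear algebra, along with a direct proof of the
index estimate~\cite[Theorem\,2.3]{P}. Although the theorem on the nilpotent
cone~\cite[Theorem\,A.5]{P} is no longer needed for Duflo's question, we prove it briefly in
Appendix~\ref{app}. The results of~\cite{P} on strange orbits are not considered here.

{\it\bfseries Conventions.} We work over an algebraically closed field of characteristic zero. The
Lie algebras of groups $G,B,\dots$ are $\g,\be,\dots$, and $G$ is always connected and semisimple. The
Killing form identifies $\g^*$ with $\g$, so that $\g^x$ is the centraliser of $x$, and $\g_\reg$
consists of all $x$ with $\dim\g^x=\rk\g$. Subalgebras need not be algebraic.

\section{Restricting the Kirillov form to a subalgebra}
\label{sect:index}

Let $\h\subset\q$ be any subalgebra. For $\xi\in\q^*$, put $\bar\xi=p(\xi)$ and
\[
   a_\xi=\codim_\q(\q^\xi+\h),\qquad b_\xi=\dim(\q^\xi\cap\h).
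\]
The following standard observation is also used in~\cite{P}.

\begin{lm}\label{lm:dominant}
If\/ $\q^\xi\cap\h=\{0\}$, then $p(Q{\cdot}\xi)$ is dense in $\h^*$.
\end{lm}
\begin{proof}
The tangent space to $Q{\cdot}\xi$ at $\xi$ is the annihilator of $\q^\xi$ in $\q^*$. Since
$\q^\xi\cap\h=\{0\}$, every linear function on $\h$ extends to an element of this annihilator. Thus
the morphism $p:Q{\cdot}\xi\to\h^*$ of smooth irreducible varieties has surjective differential at
$\xi$, and so it is dominant.
\end{proof}

The index estimate holds at each point, with no hypotheses on $\h$ or $\xi$.

\begin{thm}\label{thm:index}
For every $\xi\in\q^*$, one has\/ $\ind\h\le\dim\h^{\bar\xi}\le a_\xi+b_\xi$.
\end{thm}
\begin{proof}
If $z\in\h^{\bar\xi}$, then $\cb_\xi(z,\cdot)$ vanishes on both $\h$ and $\q^\xi$. Hence
$z\mapsto\cb_\xi(z,\cdot)$ is a linear map $\h^{\bar\xi}\to\bigl(\q/(\q^\xi+\h)\bigr)^*$. Its target has
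dimension $a_\xi$, and its kernel is $\q^\xi\cap\h$.
\end{proof}

\begin{rmk}
On an orbit $\co$, the difference $a_\xi-b_\xi=\dim\co-\dim\h$ is constant. Therefore the minima $a$
of $a_\xi$ and $b$ of $b_\xi$ over $\co$ are attained at the same point, and $\ind\h\le a+b$. This is
\cite[Theorem\,2.3]{P}. As noted there, the case $a=b=0$ goes back to Gekhtman and Stolin~\cite{GS}.
\end{rmk}

\section{Regular orbits and Duflo's question}
\label{sect:duflo}

Fix a triangular decomposition $\g=\ut_-\oplus\te\oplus\ut$, with Borel subalgebra
$\be=\te\oplus\ut$ and simple roots $\Pi$. For $\ap\in\Pi$, choose a nonzero $f_\ap\in\g_{-\ap}$, and
set $f=\sum_{\ap\in\Pi}f_\ap$. We use the following results of Kostant~\cite{K}.
\begin{itemize}
\item[(K1)] Every regular element of $\g$ is $G$-conjugate to an element of $f+\be$.
\item[(K2)] The centraliser of a regular element is abelian.
\end{itemize}
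Grade $\g$ by the height of roots, so that $f$ has degree $-1$ and $\be$ is the sum of the components of
degree $\ge0$. Recall that
\begin{equation}\label{eq:gf}
   \g^f\subset\ut_- .
\end{equation}
Indeed, $f$ lies in an $\mathfrak{sl}_2$-triple $\{e,h,f\}$ with $h\in\te$ and $\ap(h)=2$ for all
$\ap\in\Pi$, so $\ad f$ is injective in positive degrees. It is also injective on $\te$, since
$[f,t]=\sum\ap(t)f_\ap$.

We start with parabolic subalgebras. For $\p=\be$, the next lemma is classical. Its first step, the passage to
the lowest term, is a form of Kostant's contraction of $f+\be$ to $f$.

\begin{lm}\label{lm:parab}
Let $\g$ be simple, and let $\p\ne\g$ be a subalgebra containing $\be$. Then $\g^x\cap\p=\{0\}$ for all
$x\in f+\be$.
\end{lm}
\begin{proof}
Suppose that $0\ne z\in\g^x\cap\p$, and let $v$ be the nonzero homogeneous component of $z$ of lowest
degree, say $k$. Then $v\in\p$, because $\p$ is graded. The component of degree $k-1$ in $[x,z]=0$ is
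$[f,v]$, whence $[f,v]=0$. By~\eqref{eq:gf},
\[
   v=\sum_{\gamma\in\Gamma}v_\gamma,\qquad 0\ne v_\gamma\in\g_{-\gamma},
\]
for a nonempty set $\Gamma$ of positive roots. Let $J\subset\Pi$ consist of the simple roots that occur
in at least one $\gamma\in\Gamma$. Then $J\ne\varnothing$. Also $J\ne\Pi$, since $v$ lies in the proper
standard parabolic subalgebra $\p$.

As the Dynkin diagram is connected, some $\ap\in\Pi\setminus J$ is adjacent to some $\beta\in J$. Take
$\gamma\in\Gamma$ in which $\beta$ occurs. Since $\ap$ does not occur in $\gamma$, we have
$(\ap,\gamma)<0$. Hence $\ap+\gamma$ is a root and $[f_\ap,v_\gamma]\ne0$. No other term
$[f_{\ap'},v_{\gamma'}]$ of $[f,v]$ has the same weight: $\ap$ does not occur in $\gamma'$, so
$\ap'+\gamma'=\ap+\gamma$ forces $\ap'=\ap$ and $\gamma'=\gamma$. Thus $[f,v]\ne0$, a contradiction.
\end{proof}

To reach an arbitrary subalgebra, we use Borel's theorem: a connected solvable group acting on a
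nonempty projective variety has a fixed point~\cite[10.4]{Bo}. Passing to a Borel-fixed limit is a
familiar device. It underlies the theory of generic initial ideals~\cite[15.9]{E}, and limits of
subalgebras in a Grassmannian are used in the study of spherical subgroups, see e.g.~\cite{A}.

\begin{prop}\label{prop:simple}
Let $\g$ be simple, $\h\ne\g$ a subalgebra, and $x\in\g_\reg$. Then $\g^y\cap\h=\{0\}$ for some
$y\in G{\cdot}x$.
\end{prop}
\begin{proof}
We may assume that $\h\ne\{0\}$ and, by (K1), that $x\in f+\be$. Let $X$ be the closure of the orbit
$G{\cdot}\h$ in the Grassmannian of $(\dim\h)$-dimensional subspaces of $\g$. All points of $X$ are
subalgebras, this being a closed condition. By Borel's theorem, one of them, $\es$, is $B$-stable. The
normaliser of $\es$ in $\g$ contains both $\be$ and $\es$. It differs from $\g$, because
$0<\dim\es<\dim\g$ and $\g$ is simple. Lemma~\ref{lm:parab} now gives $\g^x\cap\es=\{0\}$.

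So the open subset of $X$ formed by the subspaces meeting $\g^x$ trivially is nonempty. It
therefore contains a point $g{\cdot}\h$ of the dense orbit, and we can take $y=g^{-1}{\cdot}x$.
\end{proof}

If $\g$ is not simple, then an essentially proper subalgebra may project onto a simple ideal, as the
diagonal in $\g_1\oplus\g_1$ does. This is dealt with by (K2).

\begin{prop}\label{prop:ss}
Let $\g$ be semisimple, $\h$ an essentially proper subalgebra, and $x\in\g_\reg$. Then
$\g^y\cap\h=\{0\}$ for some $y\in G{\cdot}x$.
\end{prop}
\begin{proof}
We use induction on the number of simple ideals, the case $\g=\{0\}$ being trivial. Write
$\g=\g_1\oplus\g_2$ as a sum of ideals with $\g_1$ simple, and $x=x_1+x_2$ accordingly. Each $x_i$ is
regular in $\g_i$, and $G{\cdot}x=G_1{\cdot}x_1+G_2{\cdot}x_2$. Since $\h\cap\g_2$ is essentially proper in
$\g_2$, there is $y_2\in G_2{\cdot}x_2$ with $\g_2^{y_2}\cap\h=\{0\}$.

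Put $\es=\h\cap(\g_1\oplus\g_2^{y_2})$, and let $\es_1$ be the projection of this subalgebra to $\g_1$. By (K2),
$[\es_1,\es_1]=[\es,\es]\subset\h$. As $[\g_1,\g_1]=\g_1\not\subset\h$, it follows that
$\es_1\ne\g_1$. By Proposition~\ref{prop:simple}, there is $y_1\in G_1{\cdot}x_1$ with
$\g_1^{y_1}\cap\es_1=\{0\}$.

Set $y=y_1+y_2$, and let $z=z_1+z_2\in\g^y\cap\h$, where $z_i\in\g_i^{y_i}$. Then $z\in\es$, so
$z_1\in\g_1^{y_1}\cap\es_1=\{0\}$. Consequently $z\in\g_2^{y_2}\cap\h=\{0\}$.
\end{proof}

\begin{thm}[Panyushev]\label{thm:duflo}
Let $\g$ be semisimple and $\h$ an essentially proper subalgebra. For every $x\in\g_\reg$, the set
$p(G{\cdot}x)$ is dense in $\h^*$, and hence meets $\h^*_\reg$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lm:dominant} to the point $y$ given by Proposition~\ref{prop:ss}.
\end{proof}

\begin{rmk}
{\sf 1.} In~\cite{P}, $\h$ is the Lie algebra of a connected algebraic subgroup $H$ containing no infinite
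normal subgroup of $G$. Such an $\h$ is essentially proper, so Theorem~\ref{thm:duflo} covers the
whole of~\cite[Theorem\,3.4]{P}.

{\sf 2.} For an arbitrary subalgebra $\h$, let $\ah$ be the largest ideal of $\g$ inside $\h$, and $\g'$ the
complementary ideal. Then $\h=\ah\oplus\h'$, where $\h'$ is essentially proper in $\g'$. For $x\in\g_\reg$, the set
$p(G{\cdot}x)$ is thus the product of a regular orbit in $\ah^*$ and a dense subset of $(\h')^*$. It always
meets $\h^*_\reg$, but it is dense only when $\ah=\{0\}$.
\end{rmk}

\appendix
\section{Stability on the fibres of the adjoint quotient}
\label{app}

Nothing above depends on this appendix. Let $F$ be a fibre of the quotient map $\g\to\g/\!\!/G$, for
instance the nilpotent cone. By~\cite{K}, $F$ is irreducible of dimension $\dim\g-\rk\g$.

We apply the Hilbert--Mumford criterion~\cite[Ch.\,2, \S1]{MFK} in the following form. If $H$ is reductive and a
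vector $x$ in an $H$-module has a non-closed orbit or an infinite stabiliser, then
$\lim_{t\to0}\lambda(t){\cdot}x$ exists for some nontrivial one-parameter subgroup $\lambda$ of $H$. This is the
usual tool for such questions; cf.~\cite[\S\,14]{NV}.

\begin{thm}
Let $H\subset G$ be a connected reductive subgroup with $\h$ essentially proper. Then all points in some
dense open subset of $F$ have closed $H$-orbits and finite stabilisers in $H$.
\end{thm}
\begin{proof}
Fix a maximal torus of $H$. A nontrivial one-parameter subgroup $\lambda$ of this torus splits $\g$ into
its negative, zero and positive weight parts, $\g=\n_-\oplus\el\oplus\n$, with
$\dim\n_-=\dim\n>0$. The limit $\lim_{t\to0}\lambda(t){\cdot}x$ exists exactly when $x$ lies in the parabolic
subalgebra $\p=\el\oplus\n$. Only finitely many $\p$ arise in this way. By the criterion, it is enough to
show that $\dim H{\cdot}(F\cap\p)<\dim F$ for each of them.

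Choose the Borel subalgebra $\be=\te\oplus\ut$ inside $\p$. The set $F\cap\te$ is finite, and
$F\cap\be=(F\cap\te)+\ut$. Since $\p=P{\cdot}\be$ and $F\cap\be$ is $B$-stable,
\[
   \dim(F\cap\p)\le\dim P/B+\dim\ut=\dim\p-\rk\g=\dim F-\dim\n_- .
\]
The group $H\cap P$ preserves $F\cap\p$ and has codimension $\dim(\h\cap\n_-)$ in $H$. Hence
\[
   \dim H{\cdot}(F\cap\p)\le\dim F-\dim\n_-+\dim(\h\cap\n_-),
\]
and it remains to exclude the inclusion $\n_-\subset\h$. The roots of $H$ come in opposite pairs, so
$\dim(\h\cap\n)=\dim(\h\cap\n_-)$. If $\h$ contained $\n_-$, it would therefore contain $\n$ as well.
But the subalgebra generated by $\n$ and $\n_-$ is normalised by $\el$, so it is a nonzero ideal of
$\g$. This contradicts the hypothesis on $\h$.
\end{proof}

\end{document}
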